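\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,mathtools,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage[nameinlink,capitalize]{cleveref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\let\eps\epsilon
\let\phi\varphi
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator*{\pr}{\mathbb{P}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\err}{err}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\AC}{\mathsf{AC}^0}
\newcommand{\one}{\mathbf{1}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\coef}{\mathrm{coef}}
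\newcommand{\cube}[1]{\{\pm1\}^{#1}}
\newcommand{\Sref}{S_{\mathrm{ref}}}
\newcommand{\Scln}{S_{\mathrm{cln}}}
\newcommand{\Sadv}{S_{\mathrm{adv}}}
\newcommand{\Skept}{S_{\mathrm{kept}}}

\title{Learning Constant-Depth Circuits with Contamination\\ through Non-Negative Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Klivans, Stavropoulos, and Vasilyan showed how to learn constant-depth circuits ($\AC^0$) over $\cube{d}$ in quasipolynomial time, with error $2\eta+\eps$, when an adversary replaces an $\eta$ fraction of the sample. Later work lowered the error to $\eta+\eps$. We give a learner with the same running time whose error is optimal for every mix of deletions and insertions, and whose sample size is logarithmic in $d$ for circuits of a given size. For polynomial-size DNFs and constant $\eps$, the sample size drops from $d^{O(\log d)}$ to $d^{O(\log\log d)}$.

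The learner works under every distribution and needs only \emph{non-negative} $\ell_1$-approximating polynomials. We prove that these polynomials characterize the statistical query complexity of the problem on the hypercube. We also prove that ordinary $\ell_1$-approximation of the same degree does not suffice, even under the uniform distribution. For statistical query algorithms, contamination is therefore strictly harder than label noise.
\end{abstract}

\section{Introduction}

Linial, Mansour, and Nisan \cite{LMN93} learned $\AC^0$ under the uniform distribution by approximating circuits with low-degree polynomials. Kalai et al.\ \cite{KKMS08} showed that the approach survives adversarial labels: any class with degree-$k$ approximators in $\ell_1$ can be learned agnostically in time $d^{O(k)}$.

The picture is less complete when the adversary also controls the points, as in the malicious \cite{Val85,KL93} and nasty \cite{BEK02} noise models. The first quasipolynomial-time learner for $\AC^0$ in these models is due to Klivans, Stavropoulos, and Vasilyan \cite{KSV25}. It has error $2\eta+\eps$, and uses $d^{O(k)}$ time and samples for $k=(\log s)^{O(\ell)}\log(1/\eps)$, where $s$ is the size and $\ell$ the depth. We work in a model that counts deletions and insertions separately.

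\begin{definition}[Contaminated samples]\label{def:model}
Let $\D$ be a distribution on a domain $\X$ and let $f:\X\to\cube{}$. An adversary inspects $N$ independent examples $(x,f(x))$ with $x\sim\D$, deletes at most $\alpha N$ of them, and inserts at most $\beta N$ arbitrary labeled examples. The result is an \emph{$(\alpha,\beta)$-contaminated sample}.

The learner receives this sample and the number $N$, but not $\alpha$ or $\beta$, and may draw unlabeled points from $\D$. It outputs $H:\X\to[0,1]$ and predicts $+1$ at $x$ with probability $H(x)$. We write $\err(H)$ for the probability that this prediction differs from $f(x)$ when $x\sim\D$.
\end{definition}

Nasty noise, also called contamination at rate $\eta$, is the case $\alpha=\beta=\eta$. Malicious noise corresponds to $\alpha=0$ and $\beta=\eta/(1-\eta)$; see \cref{sec:hypothesis}.

The result of \cite{KSV25} has been improved several times. Klivans, Stavropoulos, Tian, and Vasilyan \cite{KSTV25} replaced its sandwiching polynomials by $\ell_2$-approximators, under any hypercontractive distribution. Blanc \cite{Bla26} showed that the factor $2$ can be avoided by randomizing the hypothesis. He obtained error $\eta+\eps$ for nasty noise without a bound on the running time, and error $\frac{\eta}{2(1-\eta)}+\eps$ for malicious noise given an oracle for empirical risk minimization. The closest work to ours is by Klivans, Stavropoulos, Tikhonov, and Vasilyan \cite{KSTV26}. From degree-$k$ $\ell_2$-approximators under a hypercontractive distribution, they obtain error $\eta+\eps$ for nasty noise with time and sample size $(d\log(1/\delta))^{O(k)}\mathrm{poly}(1/\eps)$. For $\AC^0$ their degree is $k=O(\log s)^{\ell-1}\log(1/\eps)$.

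Our result for circuits is the following.

\begin{theorem}\label{thm:ac0}
Let $s,\ell,d\ge2$ and $\eps,\delta\in(0,\frac12)$. Set $\Lambda=(C\log s)^{\ell-1}$, for a universal constant $C$, and $k=\Lambda\log(1/\eps)$. Circuits of size $s$ and depth $\ell$ can be learned under the uniform distribution on $\cube{d}$ from $(\alpha,\beta)$-contaminated samples, with probability $1-\delta$, to error
\[
\frac{\alpha+\beta}{2}+\eps,\qquad\text{using}\qquad N=\min\{\Lambda,d\}^{O(k)}\log(d/\delta)
\]
examples and time $d^{O(k)}\log(1/\delta)$. If $2^d\ge C/(\eps^2\delta)$, the hypothesis can be taken deterministic.
\end{theorem}

For $\alpha=\beta$, the error and the exponent of the running time match \cite{KSTV26}. The improvements are the sample size and the optimal error for all other $\alpha,\beta$, which includes malicious noise. For polynomial size and constant $\ell,\eps,\delta$, the logarithm of the sample size falls from $O(\log^\ell d)$ to $O(\log^{\ell-1}d\cdot\log\log d)$. A logarithmic dependence on $d$ was known for $\AC^0$ without noise \cite{EIS22}. In \cref{sec:lower} we show that the error is optimal, and that the running time is optimal among statistical query (SQ) algorithms.

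All that we need from a concept is the following kind of approximation, which was isolated by Lee, Mehrotra, and Zampetakis \cite{LMZ26} in connection with learning from positive examples.

\begin{definition}[Non-negative approximation]
Let $f_+$ and $f_-$ be the indicators of $\{f=1\}$ and $\{f=-1\}$. For a linear space $V$ of real functions on $\X$, let
\[
\Delta_V(f)=\inf\Big\{\E_\D|p_+-f_+|+\E_\D|p_--f_-|\ :\ p_\pm\in V,\ \ p_\pm\ge0\text{ on }\X\Big\}.
\]
We write $\Delta_k(f)$ when $V$ consists of the polynomials of degree at most $k$. Taking $p_\pm=0$ shows that $\Delta_V(f)\le1$.
\end{definition}

\begin{theorem}\label{thm:general}
Let $\D$ be any distribution and let $V$ be spanned by $n$ efficiently computable functions. There is an algorithm that uses $\mathrm{poly}(n,1/\eps,\log(1/\delta))$ samples and arithmetic operations and, for every $f$, achieves
\[
\err(H)\le\frac{\alpha+\beta}{2}+\Delta_V(f)+\eps
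\]
with probability $1-\delta$ from an $(\alpha,\beta)$-contaminated sample.
\end{theorem}

No hypercontractivity, tail bound, or coefficient bound is assumed. Both sandwiching polynomials and $\ell_2$-approximators give non-negative approximators (\cref{lem:sources}). The required degree can be polynomially smaller than the $\ell_2$ degree, even under the uniform distribution (\cref{thm:l2gap}).

On the hypercube, $\Delta_k$ is the right parameter. For $f:\cube{m}\to\cube{}$ and $d\ge m$, let $\C_f$ be the class of functions $x\mapsto b\,f(\sigma_1x_{\pi(1)},\dots,\sigma_mx_{\pi(m)})$ on $\cube{d}$, where $b$ and the $\sigma_j$ are signs and $\pi$ is injective.

\begin{theorem}\label{thm:sq}
Let $\D$ be uniform and let $\eta=(1-\Delta_k(f))/2$. Suppose that an SQ algorithm with tolerance $\tau$ learns $\C_f$ under contamination at rate $\eta$, with probability $2/3$, to error less than $\eta+\Delta_k(f)/2=1/2$. Then it makes at least $\frac16\tau^2(d/m)^{k+1}$ queries.
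\end{theorem}

The best one could hope for is that non-negativity is unnecessary, so that contamination costs no more than label noise. Whether $\ell_1$-approximation suffices was asked in \cite{KSTV25}. For Gaussian and uniform marginals, \cite{KSTV26} obtain time $d^{O(k^2/\eps^4)}$ from $\ell_1$ degree $k$, using on the hypercube a recently announced proof of the Gotsman--Linial conjecture. We show that $d^{O(k)}$ is impossible for SQ algorithms.

\begin{theorem}\label{thm:separation}
For every $\eps\in(0,1)$ and every integer $C\ge1$, there are a Boolean function $f$ and a polynomial $q$ of degree at most some $k\ge1$ such that, under the uniform distribution,
\[
\E|f-q|\le\eps\qquad\text{and}\qquad\Delta_{Ck}(f)\ge1-\eps.
\]
\end{theorem}

The class $\C_f$ is then agnostically learnable with excess error $O(\eps)$ in time $d^{O(k)}$. Yet by \cref{thm:sq}, under contamination at rate $\eps/2$, beating random guessing has SQ complexity $\Omega(d^{Ck})$ as $d\to\infty$. This also answers negatively, on the hypercube, the question of \cite{LMZ26} whether $\ell_1$-approximators can be made non-negative at no real cost in degree.

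In the other direction, we give a short argument that lowers the exponent of \cite{KSTV26} to $O(k^2\log(1/\eps)/\eps)$ and does not use the Gotsman--Linial conjecture (\cref{lem:l1}). We do not determine the worst-case exponent between superlinear and quadratic in $k$, and we do not claim that the sample size in \cref{thm:ac0} is optimal.

\paragraph{Proof Overview.}
We treat each label separately. Suppose we knew the density $\rho$ of the positively labeled input points with respect to $\D$. Then $\min\{\rho,1\}$ would be a good estimate of $f_+$: it is too small only where the adversary deleted points, and too large only where it inserted them.

We cannot estimate $\rho$, so we look for a substitute. We put weights $h\le1$ on a reference sample from $\D$ and weights $w\le1$ on the input, and never lower both at the same point. We ask that the two weighted samples have the same low-degree moments, both overall and on the region where $h<1$. Coordinate descent on a convex potential finds such weights. The analysis does not need the approximator $p$ to be accurate on inserted points. It uses only $p\ge0$ there.

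The descent follows the boosting arguments used for regularity and multicalibration \cite{TTV09,HKRR18}, which were applied to density ratios in \cite{GRSW22}. Blanc \cite{Bla26} already connected calibration with optimal error for malicious noise and for distribution-independent nasty noise. \cref{thm:sq} adapts the duality argument of \cite{DFT15,DKPZ21} for agnostic learning.

\cref{thm:separation} rests on the fact that $\ell_1$-approximation behaves badly under products. We construct a rare event that no low-degree polynomial can detect, but whose indicator has low $\ell_1$ degree once it is multiplied by a suitable complex phase. The target is a majority vote among many independent copies of the event. An adversary can switch on all of the events at once without being detected, and this drowns out the vote.

\section{Notation}

Samples are multisets. For a sample $S$ we write $S[\phi]=\frac1N\sum_{x\in S}\phi(x)$, where $N$ is the size of the clean sample, whatever the size of $S$. Likewise $\D[\phi]=\E_\D\phi$, so that $\err(H)=\D[|H-f_+|]$. The points of the clean sample form $\Scln$, and $\Sref$ consists of $N$ further independent points from $\D$. We set $\clip(z)=\min\{1,\max\{0,z\}\}$.

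A \emph{dictionary} $\F$ is a finite set of functions $\X\to[-1,1]$ that contains the constant $1$. We write $\|p\|_\F\le B$ if $p=\sum_{\phi\in\F}c_\phi\phi$ with $\sum|c_\phi|\le B$. On the hypercube, $x^I=\prod_{i\in I}x_i$, and $\|p\|_\coef$ is the sum of the absolute values of the Fourier coefficients of $p$. This norm is submultiplicative.

\section{Balancing the Sample}\label{sec:balance}

Let $P$ be the set of input points that carry one fixed label. A score function $r:\X\to\R$ determines two weights and a region:
\[
h_r=\clip(r),\qquad w_r=\clip(2-r),\qquad a_r=\one\{r<1\}.
\]
Note that $w_r=1$ where $a_r=1$, and $h_r=1$ where $a_r=0$.

\begin{lemma}[Balancing]\label{lem:balance}
Let $|\F|=n$, $|P|\le2N$, $\gamma\in(0,1)$, and $T=\lfloor18/\gamma^2\rfloor$. Algorithm~\ref{alg:balance} takes $O(nNT)$ operations, and its output $r$ has the following properties.
\begin{enumerate}
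\item Whenever $\|p\|_\F\le B$,
\begin{equation}\label{eq:balance}
\big|\Sref[h_rp]-P[w_rp]\big|\le B\gamma\qquad\text{and}\qquad\big|\Sref[a_rh_rp]-P[a_rp]\big|\le B\gamma.
\end{equation}
\item It belongs to a family $\mathcal R$ of at most $(4n+1)^T$ functions that depends only on $\F$ and $\gamma$.
\end{enumerate}
\end{lemma}

\begin{algorithm}[ht]
\caption{Balancing by coordinate descent}\label{alg:balance}
\KwIn{Samples $P$ and $\Sref$, a dictionary $\F$, and $\gamma\in(0,1)$}
\KwOut{A score function $r:\X\to\R$}
$r\leftarrow0$\;
\While{some $\psi\in\{\pm\phi,\ \pm a_r\phi:\phi\in\F\}$ has $\Sref[h_r\psi]-P[w_r\psi]>\gamma$}{
$r\leftarrow r-\frac{\gamma}{3}\psi$\;
}
\Return $r$\;
\end{algorithm}

The main point is that the loop ends quickly.

\begin{claim}
The algorithm makes at most $T$ updates.
\end{claim}
\begin{proof}
Let $A(z)=\int_{-\infty}^z\clip(u)\,du$ and $W(z)=\int_z^\infty\clip(2-u)\,du$. Both are non-negative and have $1$-Lipschitz derivatives. Consider the potential $\Phi(r)=\Sref[A(r)]+P[W(r)]$. Since $|\psi|\le1$ and $\Sref[1]+P[1]\le3$, Taylor's theorem gives
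\[
\Phi(r-\lambda\psi)\le\Phi(r)-\lambda\big(\Sref[h_r\psi]-P[w_r\psi]\big)+\tfrac32\lambda^2.
\]
With $\lambda=\gamma/3$, each update lowers $\Phi$ by at least $\gamma^2/6$. The claim follows because $\Phi\ge0$ and $\Phi(0)=\frac32P[1]\le3$.
\end{proof}

When the loop ends, \eqref{eq:balance} holds with $B=1$ for every $p\in\F$, because $a_rw_r=a_r$. Part 1 follows by linearity. Each update is one of $4n$ options, and the sequence of options determines $r$ on all of $\X$. This gives part 2, and lets us evaluate $r$ at a new point in $O(T)$ steps. Finally, if we store the values of $r$ on the two samples, each round costs $O(nN)$ operations. This proves \cref{lem:balance}.

\section{Finding an Optimal-Error Hypothesis}\label{sec:hypothesis}

Our learner runs Algorithm~\ref{alg:balance} once for each label. Let $h_+$ and $h_-$ be the two resulting functions $h_r$. The output is
\[
H=\tfrac12\,(h_++1-h_-).
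\]
If the input has more than $2N$ examples, then $\beta>1$ and the learner may output $H=1/2$ instead. We ignore this case from now on.

\begin{theorem}[Learning with a dictionary]\label{thm:dictionary}
Let $|\F|=n$, $B\ge1$, and $\gamma=\eps/(10B)$. Suppose that $p_+,p_-\ge0$ satisfy $\|p_\pm\|_\F\le B$. If $N\ge CB^2\eps^{-4}\log(2n/\delta)$ for a large enough constant $C$, then with probability $1-\delta$,
\[
\err(H)\le\frac{\alpha+\beta}{2}+\D[|p_+-f_+|]+\D[|p_--f_-|]+\eps.
\]
\end{theorem}

\begin{proof}
Fix a label $y$. Write $g=f_y$ and $p=p_y$, and let $h,w,a$ come from the run on this label. Split $P$ into the surviving clean points $\Skept$, on which $g=1$, and the inserted points $\Sadv$. Suppose that $\alpha_yN$ examples with label $y$ were deleted and $\beta_yN$ were inserted. Set $e^\uparrow=\max\{p-g,0\}$ and $e^\downarrow=\max\{g-p,0\}$. We bound the two parts of $|h-g|=g(1-h)+(1-g)h$ in turn.

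\emph{False negatives are paid for by deletions.} Since $1-h$ vanishes where $a=0$, we have $\Sref[g(1-h)]=\Sref[ag]-\Sref[ahg]$. Moreover,
\begin{align*}
\Sref[ahg]&\ge\Sref[ahp]-\Sref[e^\uparrow]\\
&\ge P[ap]-B\gamma-\Sref[e^\uparrow]&&\text{by \eqref{eq:balance}}\\
&\ge\Skept[ap]-B\gamma-\Sref[e^\uparrow]&&\text{since $p\ge0$ on $\Sadv$}\\
&\ge\Scln[ag]-\alpha_y-\Scln[e^\downarrow]-B\gamma-\Sref[e^\uparrow].
\end{align*}
The last line uses $p\ge1-e^\downarrow$ on $\Skept$ and $\Skept[a]\ge\Scln[ag]-\alpha_y$.

\emph{False positives are paid for by insertions.} We have $w(1-p)\le1$ on $\Sadv$, again because $p\ge0$, and $w(1-p)\le e^\downarrow$ on $\Skept$. Applying \eqref{eq:balance} to $1-p$ gives
\begin{align*}
\Sref[(1-g)h]&\le\Sref[h(1-p)]+\Sref[e^\uparrow]\\
&\le P[w(1-p)]+(B+1)\gamma+\Sref[e^\uparrow]\\
&\le\beta_y+\Scln[e^\downarrow]+(B+1)\gamma+\Sref[e^\uparrow].
\end{align*}
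Adding the two bounds,
\begin{equation}\label{eq:onelabel}
\Sref[|h-g|]\le\alpha_y+\beta_y+2\Sref[e^\uparrow]+2\Scln[e^\downarrow]+\big(\Sref[ag]-\Scln[ag]\big)+3B\gamma.
\end{equation}

It remains to pass from the samples to $\D$. The functions $a_rg$ and $|h_r-g|$, for $r\in\mathcal R$, take values in $[0,1]$, and $\log|\mathcal R|=O(B^2\eps^{-2}\log(2n))$. The two functions $e^\uparrow,e^\downarrow$ take values in $[0,B]$. By Hoeffding's inequality and a union bound, with probability $1-\delta$ the averages of all these functions over $\Sref$ and over $\Scln$ are within $\eps/10$ of their expectations, for both labels. This event does not depend on the adversary. When it holds, \eqref{eq:onelabel} gives
\[
\D[|h_y-f_y|]\le\alpha_y+\beta_y+2\,\D[|p_y-f_y|]+\eps.
\]
Average over $y$, and use $|H-f_+|\le\frac12(|h_+-f_+|+|h_--f_-|)$.
\end{proof}

To apply the theorem we need approximators. The squaring step in the next lemma also appears in \cite{KSTV25,LMZ26}.

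\begin{lemma}\label{lem:sources}
Let $\D$ be arbitrary and $\xi\in(0,1]$.
\begin{enumerate}
\item If $p_{\rm down}\le f\le p_{\rm up}$ have degree at most $k$ and $\D[p_{\rm up}-p_{\rm down}]\le\xi$, then $\Delta_k(f)\le\xi/2$.
\item If $q$ has degree at most $k$ and $\|f-q\|_2\le\xi$, then $p_\pm=\frac14(1\pm q)^2$ witness $\Delta_{2k}(f)\le3\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
For part 1, take $p_+=(1+p_{\rm up})/2$ and $p_-=(1-p_{\rm down})/2$. For part 2, let $u=(1\pm q)/2$. Since $f_\pm^2=f_\pm$, Cauchy--Schwarz gives $\|u^2-f_\pm\|_1\le\|u-f_\pm\|_2\|u+f_\pm\|_2\le\frac\xi2(2+\frac\xi2)$.
\end{proof}

For circuits we use two bounds of Tal.

\begin{theorem}[Fourier spectrum of $\AC^0$ \cite{Tal17}]\label{thm:tal}
Let $f$ be computed by a circuit of size $s$ and depth $\ell\ge2$, and let $\Lambda=(C\log s)^{\ell-1}$ for a large enough constant $C$. For every $j$,
\[
\sum_{|I|\ge j}\widehat f(I)^2\le2\cdot2^{-j/\Lambda}\qquad\text{and}\qquad\sum_{|I|=j}|\widehat f(I)|\le2\Lambda^j.
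\]
\end{theorem}

\begin{proof}[Proof of \cref{thm:ac0}]
Truncate the Fourier expansion of $f$ at degree $k'=\lceil\Lambda\log(2/\eps^2)\rceil=O(k)$ to obtain $q$. By \cref{thm:tal}, $\|f-q\|_2\le\eps$ and $\|q\|_\coef\le\Lambda^{O(k)}$. Counting coefficients also gives $\|q\|_\coef\le d^{O(k)}$. So the polynomials $p_\pm=\frac14(1\pm q)^2$ have total error at most $3\eps$ and coefficient norm at most $B=\min\{\Lambda,d\}^{O(k)}$.

Apply \cref{thm:dictionary} with the $d^{O(k)}$ monomials of degree at most $2k'$ as the dictionary. The error is $(\alpha+\beta)/2+O(\eps)$. Since $1/\eps\le2^k$, the sample size and the running time are as claimed.

For a deterministic hypothesis we round, as do \cite{Bla26,KSTV26}. Draw a pairwise independent hash function $u$ from $\cube{d}$ to a uniform grid in $[0,1)$ of spacing at most $\eps$, and predict $+1$ exactly when $u(x)<H(x)$. Over the choice of $u$, the error has mean at most $\err(H)+\eps$ and variance at most $2^{-d}$. Chebyshev's inequality and a rescaling of $\eps$ and $\delta$ finish the proof.
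\end{proof}

For a general space $V$, we build a dictionary from unlabeled data.

\begin{proof}[Proof of \cref{thm:general}]
Let $\Psi:\X\to\R^n$ list the spanning functions. Fix non-negative $p_\pm\in V$ of total error at most $\Delta_V(f)+\eps\le2$, so that $\D[p_++p_-]\le3$.

Run $J=\lceil\log_2(1/\delta)\rceil$ independent trials. In each, draw $m$ points from $\D$ and compute in polynomial time a $2$-approximate barycentric spanner of their images under $\Psi$ \cite{AK08}. This is a list of at most $n$ of the drawn points $z_j$, with the vectors $\Psi(z_j)$ linearly independent, such that every drawn point $x$ satisfies
\begin{equation}\label{eq:spanner}
\Psi(x)=\sum_j\lambda_j(x)\Psi(z_j),\qquad|\lambda_j(x)|\le2.
\end{equation}
The set of all $x\in\X$ that satisfy \eqref{eq:spanner} is determined by at most $n$ of the drawn points, and it contains all the others. By a union bound over the possible lists, its measure is below $1-\eps/J$ with probability at most $(m+1)^n(1-\eps/J)^{m-n}$. This is at most $\delta/J$ for some $m=\mathrm{poly}(n,1/\eps,\log(1/\delta))$. So with probability $1-\delta$, the intersection $\X_0$ of these sets over all trials has measure at least $1-\eps$.

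Let $\F$ consist of the constant $1$ and the functions $\frac12\lambda_j\one_{\X_0}$ from all trials. By Markov's inequality, with probability $1-\delta$ there is a trial in which $p_++p_-$ sums to at most $6m$ over the drawn points. For that trial, \eqref{eq:spanner} gives $p_\pm\one_{\X_0}=\sum_jp_\pm(z_j)\lambda_j\one_{\X_0}$, and hence $\|p_\pm\one_{\X_0}\|_\F\le12m$. The two functions $p_\pm\one_{\X_0}$ are non-negative and have total error at most $\Delta_V(f)+2\eps$. Apply \cref{thm:dictionary} to them, and rescale $\eps$ and $\delta$.
\end{proof}

\paragraph{Malicious noise.}
Suppose that each of $M$ examples is adversarial with a known probability $\eta\le1/2$, and set $N=\lceil(1-\eta)M\rceil$. The clean examples are the first $N'$ terms of an i.i.d.\ sequence, and $|N'-N|\le\eps M$ with probability $1-\delta$ at our sample sizes. Regard the first $N$ terms as the clean sample, counting missing terms as deleted and extra terms as inserted. Then $\alpha+\beta\le\frac{\eta}{1-\eta}+O(\eps)$, so the error is $\frac{\eta}{2(1-\eta)}+O(\eps)$. This matches the lower bound of \cite{CDF99}.

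\section{Matching the Upper Bounds}\label{sec:lower}

The term $(\alpha+\beta)/2$ cannot be improved when $\alpha+\beta\le1$, by a variant of the arguments in \cite{KL93,CDF99,BEK02}. Let two concepts differ on a set of measure $\rho<\alpha+\beta$. For each clean example in this set, the adversary inserts a copy with the opposite label with probability $\beta/(\alpha+\beta)$, and otherwise deletes the example. For large $N$ it stays within budget with high probability. The shuffled sample has the same distribution under both concepts, and every hypothesis has error at least $\rho/2$ on one of them. Two DNFs with $O(\log(1/\eps))$ terms realize any $\rho$ to within $\eps$.

We turn to running time. In the SQ model, contamination at rate $\eta$ means that the algorithm has access to some distribution $Q$ within total variation distance $\eta$ of the clean labeled distribution. A query $\phi(x,y)\in[-1,1]$ is answered by $\E_Q\phi$ up to an error of $\tau$.

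Our learner fits this model. It touches the data only through averages of bounded functions, errors of $\gamma/10$ in these averages change only constants, and the proof of \eqref{eq:onelabel} applies equally to measures. Under the uniform distribution, the coefficients of optimal $p_\pm$ are at most $\E p_\pm\le2$ in absolute value, so $B=d^{O(k)}$. Thus excess error $\Delta_k(f)+\eps$ has SQ complexity $d^{O(k)}\mathrm{poly}(1/\eps)$. \cref{thm:sq} shows that excess error below $\Delta_k(f)/2$ has SQ complexity $d^{\Omega(k)}$ once $d\ge m^2$.

\begin{proof}[Proof of \cref{thm:sq}]
For each label $y$, linear programming duality on $\cube{m}$ gives functions $|\psi_y|\le1$ and $\mu_y\ge0$ such that $\psi_y+\mu_y$ is orthogonal to all polynomials of degree at most $k$, and
\[
\E[\psi_yf_y]=\min\{\E|p-f_y|:p\ge0,\ \deg p\le k\}.
\]
Let $Q$ have density $1+\psi_y(x)+\mu_y(x)$ with respect to the uniform distribution on pairs $(x,y)$. The clean distribution has density $2f_y(x)$. The two therefore share mass at least $\frac12\sum_y\E[f_y(1+\psi_y)]=\frac12(1+\Delta_k(f))$, so they are within distance $\eta$. For $c\in\{0,1\}$, the moments $\widehat Q(I,c)=\E_Q[x^Iy^c]$ have absolute value at most $1$. They vanish for $|I|\le k$, apart from $\widehat Q(\emptyset,0)=1$.

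Choose the target in $\C_f$ by drawing $(\pi,\sigma,b)$ uniformly. Let $Q'$ be the corresponding copy of $Q$, with the other coordinates uniform, and let $U$ be uniform on $\cube{d}\times\cube{}$. For a fixed query $\phi$,
\[
\E_{Q'}\phi-\E_U\phi=\sum_{|I|>k,\ c}\widehat Q(I,c)\,\sigma^Ib^c\,\widehat\phi(\pi(I),c).
\]
The terms are orthogonal over the choice of $(\sigma,b)$. A set of $j$ coordinates lies in the image of $\pi$ with probability at most $(m/d)^j$. By Parseval's identity, the second moment of the difference is at most $(m/d)^{k+1}$.

Let the oracle answer $\E_U\phi$ whenever this is allowed. Fix the coins of the algorithm, and consider the run in which all answers are of this form. If there are at most $\kappa$ queries, Chebyshev's inequality shows that the real run differs from this one with probability at most $\kappa\tau^{-2}(m/d)^{k+1}$. The output of the fixed run does not depend on $b$, so its error is at least $1/2$ with probability at least $1/2$. Success with probability $2/3$ thus requires $\kappa\tau^{-2}(m/d)^{k+1}\ge1/6$.
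\end{proof}

\paragraph{The case of circuits.}
Fix $\ell$, and let $u=\lceil\log_2(1/\eps)\rceil-1\le\sqrt s$. The parity of $v^{\ell-1}$ bits has a depth-$\ell$ circuit of size $2^{O(v)}$ with an AND gate on top. For $s$ large and a suitable $v=\Omega(\log s)$, the AND of $u$ such parities on disjoint variables is therefore a function $f$ of depth $\ell$ and size at most $s$, and so is every member of $\C_f$. It has $m=uv^{\ell-1}=\Omega(\Lambda\log(1/\eps))$ variables. Both $f_+$ and $f_-$ have correlation $\pm2^{-u}$ with the parity of all of them, so $\Delta_{m-1}(f)\ge2^{1-u}>2\eps$. By \cref{thm:sq}, the exponent in \cref{thm:ac0} is optimal for SQ algorithms, up to a constant factor, whenever $d\ge m^2$.

\section{Comparing Notions of Approximation}\label{sec:compare}

We first show that non-negativity costs at most a quadratic factor in the degree. The use of Markov's inequality below follows \cite{FHKL16,EI20}.

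\begin{lemma}\label{lem:l1}
Let $\D$ be a product distribution on $\cube{d}$ or the standard Gaussian. If $\|f-q\|_1\le\eps\le1/2$ and $\deg q\le k$, where $k\ge1$, then $\Delta_{2j}(f)\le16\eps$ for $j=\lceil k^2\ln(1/\eps)/\eps\rceil$.
\end{lemma}
\begin{proof}
For $\rho\in[0,1]$, the noise operator $T_\rho$ is an averaging operator that multiplies the degree-$i$ component by $\rho^i$. For any $|\psi|\le1$, the map $\rho\mapsto\D[\psi\,T_\rho q]$ is a polynomial of degree at most $k$, bounded on $[0,1]$ by $\|q\|_1\le2$. By the Markov brothers' inequality, its derivative there is at most $4k^2$ in absolute value. For $\rho=1-\eps/k^2$ we get $\|q-T_\rho q\|_1\le4\eps$, and so $\|f-T_\rho f\|_1\le6\eps$.

Let $v=T_\rho f_\pm$. It takes values in $[0,1]$ and satisfies $\|v-f_\pm\|_1\le3\eps$. Its truncation $u$ at degree $j$ has $\|u-v\|_2\le\rho^j\le\eps$. Hence $\|u^2-f_\pm\|_1\le\|u^2-v^2\|_1+\|v^2-f_\pm^2\|_1\le2\eps+6\eps$.
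\end{proof}

For the rest of the paper the distribution is uniform. Both of our separations come from one observation: a product of phases can be approximated in $\ell_1$ by approximating its square root in $\ell_2$.

\begin{lemma}[Halving the angles]\label{lem:half}
Let $F(y)=\exp(i\sum_{j=1}^M\theta_jy_j)$ on $\cube{M}$, with real $\theta_j$. Let $\xi>0$, $\omega=e^{-\xi^2M}$, and $k=\sum_j(1-\cos\theta_j)+2\xi M$.
\begin{enumerate}
\item There is a complex polynomial $Q$ of degree at most $k$ with $\|Q\|_\coef\le2^M$ and $\E|F-Q|\le2\omega$.
\item There is a real polynomial $G\ge|F-Q|$ of degree at most $k$ with $\E G\le3M\omega$ and $\|G\|_\coef\le3M2^M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $c_j=\cos(\theta_j/2)$, $s_j=\sin(\theta_j/2)$, and $u=\prod_j(c_j+is_jy_j)$, so that $|u|=1$ and $u^2=F$. The squared Fourier coefficients of $u$ form the law of a random set that contains each $j$ independently with probability $s_j^2=(1-\cos\theta_j)/2$. Let $\tilde u$ be the truncation of $u$ at degree $r=\lfloor k/2\rfloor$. Hoeffding's inequality gives $\|u-\tilde u\|_2\le\omega$, and $\|\tilde u\|_\coef\le\prod_j(|c_j|+|s_j|)\le2^{M/2}$. Part 1 follows for $Q=\tilde u^2$, since $\|u+\tilde u\|_2\le2$.

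For part 2, let $v_j$ be the homogeneous part of degree $r$ of $\prod_{l<j}(c_l+is_ly_l)$. Grouping the monomials of $u-\tilde u$ by their $(r+1)$-st variable gives the orthogonal decomposition
\[
u-\tilde u=\sum_jis_jy_j\,v_j\prod_{l>j}(c_l+is_ly_l).
\]
The trailing products have modulus $1$. Therefore $|u-\tilde u|^2\le G_0:=M\sum_js_j^2|v_j|^2$ pointwise, and $\E G_0\le M\omega^2$. Also $\|G_0\|_\coef\le2^M\E G_0$, because $\|v_j\|_\coef^2\le2^M\|v_j\|_2^2$. Since $|F-Q|\le G_0+2\sqrt{G_0}$, we may take $G=G_0+G_0/\omega+\omega$.
\end{proof}

\subsection{Ordinary \texorpdfstring{$\ell_1$}{l1}-approximation does not suffice}

The parity of $m$ bits cannot be approximated by polynomials of degree less than $m$. The next lemma shows that multiplying it by a phase can bring the degree down to an arbitrarily small fraction of $m$.

\begin{lemma}[A phase that makes parities cheap]\label{lem:phase}
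For every $\kappa\in(0,1)$ there is an integer $b$ such that the following holds for all $t\ge1$. Split $bt$ variables into $t$ blocks of size $b$, and let $y\in\cube{t}$ be the vector of block parities. There is a complex function $\zeta$ on $\cube{bt}$, with $|\zeta|=1$, such that for every $\phi:\cube{t}\to[-1,1]$ some complex polynomial $P$ of degree at most $3\kappa bt$ satisfies $\E|\zeta\,\phi(y)-P|\le4^{-t}$.
\end{lemma}
\begin{proof}
Set $\xi=\kappa^2/4$. Choose integers $n\ge\xi^{-2}\ln64$ and $L$ with $(1-\sin\kappa)^L\le\kappa$, and let $b=n^L$. Arrange each block as the leaves of an $n$-ary tree of depth $L$, and assign to each node the product of the leaves below it. Let $y^{(l)}$ be the vector of the $M_l=tn^l$ values at depth $l$. Each $y^{(l)}$ is uniformly distributed, $y^{(0)}=y$, and $y^{(L)}$ is the input. Define
\[
\zeta_l=\exp\Big(i\kappa\sum_jy^{(l)}_j\Big),\qquad\zeta=\zeta_1\zeta_2\cdots\zeta_L.
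\]
Let $a_0=1$ and $a_{l+1}=(1-\sin\kappa)a_l+\kappa^2$. Starting from $P_0=\phi$, we construct polynomials $P_l$ in $y^{(l)}$ such that
\[
\deg P_l\le a_lM_l,\qquad\|P_l\|_\coef\le4^{M_l},\qquad\E|P_l\,\zeta_{l+1}-P_{l+1}|\le8^{-M_l}.
\]

Given $P_l$, view it as a polynomial in $z=y^{(l+1)}$. It has the same coefficient norm, and degree at most $a_lM$, where $M=M_{l+1}$. Consider one of its monomials $z^I$. Because $z_j=i\,e^{-i\pi z_j/2}$, the product $z^I\zeta_{l+1}$ is a constant of modulus $1$ times $\exp(i\sum_j\theta_jz_j)$, where $\theta_j=\kappa-\pi/2$ for $j\in I$ and $\theta_j=\kappa$ otherwise. Here
\[
\sum_j(1-\cos\theta_j)+2\xi M\le|I|(1-\sin\kappa)+\tfrac12\kappa^2M+\tfrac12\kappa^2M\le a_{l+1}M.
\]
Replace each such product by its approximator from part 1 of \cref{lem:half}, and call the result $P_{l+1}$. Its coefficient norm is at most $4^{M_l}2^M\le4^M$. The error is at most $4^{M_l}\cdot2e^{-\xi^2nM_l}\le8^{-M_l}$, as required.

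Every $\zeta_l$ has modulus $1$, so the errors add up: $\E|\zeta\,\phi(y)-P_L|\le\sum_l8^{-M_l}\le4^{-t}$. Finally, $a_L\le(1-\sin\kappa)^L+\kappa^2/\sin\kappa\le3\kappa$.
\end{proof}

We also need a standard consequence of the central limit theorem. Let $e_r$ denote the $r$-th elementary symmetric polynomial.

\begin{lemma}\label{lem:clt}
For every $\eps>0$ there are $R,\lambda_0,C_0\ge1$ with the following property. Let $W_1,\dots,W_J$ be i.i.d.\ and symmetric, with $|W_j|\le1$ and $\lambda=J\,\E W_1^2\ge\lambda_0$. Then $\pr[\sum_jW_j=0]\le\eps$, and there are coefficients $|c_r|\le C_0$ with
\[
\E\Big|\sign\Big(\sum_jW_j\Big)-\sum_{r\le R}c_re_r(W)\Big|\le\eps,\qquad\text{where }\sign(0)=1.
\]
\end{lemma}
\begin{proof}
Let $Z$ be a standard Gaussian and $\mathrm{He}_r$ the monic Hermite polynomials. Fix $R$ and coefficients $b_r$ with $\E|\sign Z-\sum_{r\le R}b_r\mathrm{He}_r(Z)|<\eps$, and set $c_r=b_r\,r!\,\lambda^{-r/2}$. Consider any sequence of instances with $\lambda\to\infty$. The first power sum of $W/\sqrt\lambda$ converges in law to $Z$, the second converges in probability to $1$, and the higher ones converge to $0$. By Newton's identities, the variables $r!\,\lambda^{-r/2}e_r(W)$ converge jointly in law to $\mathrm{He}_r(Z)$. Their second moments are at most $r!$, so they are uniformly integrable. Both conclusions therefore hold eventually along every such sequence, and so they hold for all sufficiently large $\lambda$.
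\end{proof}

\begin{proof}[Proof of \cref{thm:separation}]
Take $R,\lambda_0,C_0$ from \cref{lem:clt}. Set $\kappa=1/(40CR)$, take $b$ from \cref{lem:phase}, and let $t$ be sufficiently large.

By the Gilbert--Varshamov bound, there is a binary linear code of length $t$, dimension $\lfloor t/2\rfloor$, and distance greater than $t/10$. View its codewords as subsets of $[t]$. Let $\mathcal E\subseteq\cube{bt}$ be the event that $y^I=1$ for every codeword $I$. It has probability $\rho=2^{-\lfloor t/2\rfloor}$, and $\one_{\mathcal E}=\rho\sum_Iy^I$. As a function of the input bits, every non-constant term of this sum has degree greater than $K=bt/10$. Hence
\begin{equation}\label{eq:invisible}
\E[p\mid\mathcal E]=\E[p\mid\mathcal E^c]=\E p\qquad\text{whenever }\deg p\le K.
\end{equation}

Multiplying $\zeta$ by $i$ if necessary, we may assume that $V=\one_{\mathcal E}\operatorname{Re}\zeta$ has $\E V^2\ge\rho/2$. Let $J=\lceil2\lambda_0/\rho\rceil$. The input of $f$ consists of strings $x^1,\dots,x^J\in\cube{bt}$ and bits $\sigma_1,\dots,\sigma_J$. We define
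\[
f=\sign\Big(\sum_{j=1}^JW_j\Big),\qquad W_j=\sigma_jV(x^j).
\]
Let $f^\circ$ be the same function with the value $0$ on ties. By \cref{lem:clt}, $\pr[f^\circ=0]\le\eps$.

\begin{claim}
Some polynomial $q$ of degree at most $k=\lfloor K/C\rfloor$ has $\E|f-q|\le2\eps$.
\end{claim}
\begin{proof}
By \cref{lem:phase}, there is a real polynomial $\tilde V$ of degree at most $3\kappa bt$ with $\E|V-\tilde V|\le4^{-t}$. Put $\tilde W_j=\sigma_j\tilde V(x^j)$ and $q=\sum_{r\le R}c_re_r(\tilde W)$, with the coefficients of \cref{lem:clt}. The degree of $q$ is at most $R(3\kappa bt+1)\le4R\kappa bt=K/C$.

Both $\E|W_j|$ and $\E|\tilde W_j|$ are at most $2\rho$. Replacing one factor at a time and using independence, we get $\E|e_r(W)-e_r(\tilde W)|\le J4^{-t}(2J\rho)^{r-1}$ for $r\ge1$. Now $J\rho\le2\lambda_0+1$, and $J4^{-t}\to0$ as $t\to\infty$. So for large $t$, replacing $W$ by $\tilde W$ adds at most $\eps$ to the error in \cref{lem:clt}.
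\end{proof}

\begin{claim}
Every polynomial $p\ge0$ of degree at most $K$ satisfies $|\E[pf^\circ]|\le2\sqrt{\rho K}\,\E p$.
\end{claim}
\begin{proof}
Let $A=\{j:x^j\in\mathcal E\}$, a random set that contains each $j$ independently with probability $\rho$. Given $A$, the function $f^\circ$ equals
\[
f_A^\circ=\sign\Big(\sum_{j\in A}\sigma_j\operatorname{Re}\zeta(x^j)\Big),
\]
again with the value $0$ on ties. This does not depend on $x^j$ for $j\notin A$. By \eqref{eq:invisible}, we may redraw those strings, one at a time, from $\mathcal E$ rather than from $\mathcal E^c$, without changing the expectation of $pf_A^\circ$. Let $\nu$ be the distribution under which \emph{all} the strings are uniform in $\mathcal E$. We obtain
\[
\E[pf^\circ]=\E_{x\sim\nu}\,\E_A\,\E_\sigma\,[pf_A^\circ]\qquad\text{and}\qquad\E p=\E_{x\sim\nu}\,\E_\sigma\,p,
\]
where $A$ is now independent of $x$.

Fix $x$ with $\E_\sigma p>0$, and let $\mu$ be the distribution on $\sigma$ with density $\bar p=p/\E_\sigma p$. Write $\KL$ for the relative entropy with respect to the uniform distribution. The inequality $\|\bar p\|_2\le e^K\|\bar p\|_1$ \cite[Theorem 9.22]{OD14} gives $\KL(\mu)\le\ln\E\bar p^2\le2K$. By Shearer's lemma, the marginals $\mu_A$ satisfy $\E_A\KL(\mu_A)\le\rho\,\KL(\mu)\le2\rho K$. The function $f_A^\circ$ is odd in $\sigma$, is bounded by $1$, and depends only on the bits in $A$. Pinsker's and Jensen's inequalities now give
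\[
\E_A\big|\E_\mu f_A^\circ\big|\le\E_A\sqrt{2\,\KL(\mu_A)}\le2\sqrt{\rho K}.
\]
Multiply by $\E_\sigma p$ and average over $x$.
\end{proof}

For large $t$ we have $2\sqrt{\rho K}\le\eps$. Let $p_\pm$ attain $\Delta_K(f)$. Their total error is at most $1$, so $\E[p_++p_-]\le2$. By the second claim,
\[
\Delta_K(f)\ge\E[(f_+-p_+)f^\circ]-\E[(f_--p_-)f^\circ]\ge\pr[f^\circ\ne0]-2\eps\ge1-3\eps.
\]
Since $Ck\le K$, the theorem follows after rescaling $\eps$.
\end{proof}

\subsection{Approximation in \texorpdfstring{$\ell_2$}{l2} is not necessary}

Our last result shows that, under the uniform distribution, the exponent in \cref{thm:general} can be polynomially smaller than any exponent obtained from $\ell_2$-approximators.

\begin{theorem}\label{thm:l2gap}
There is a constant $c>0$ such that, for infinitely many $K$, some Boolean function $f$ has the following properties. For every $\eps\in(0,\frac12)$, it has sandwiching polynomials with expected gap at most $\eps$ and degree $k=O(K\log(1/\eps))$, so that $\Delta_k(f)\le\eps$. Every polynomial $q$ of degree at most $K^{1+c}/2$ has $\E(f-q)^2\ge1/2$.
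\end{theorem}
\begin{proof}
Let $n$ be a large odd multiple of $5$, and let $g(x)=\sqrt2\sin(\frac\pi4\sum_{j=1}^nx_j)$. This is an odd Boolean function. Its Fourier coefficients are $\pm2^{-(n-1)/2}$ on sets of odd size and $0$ on the others. Let $f_0=x_1$, and obtain $f_{L+1}$ from $f_L$ by substituting disjoint copies of $g$ for the variables. We take $f=f_L$ and $K=(2n/5)^L$, and define $c$ by $(2n/5)^{1+c}=n/2$.

Draw a set $I$ with probability $\widehat{f_L}(I)^2$. Since $g$ has mean zero, $|I|$ is distributed as generation $L$ of a branching process whose offspring distribution has mean $n/2$ and variance $n/4$. So $|I|$ has mean $K^{1+c}$ and variance at most $K^{2+2c}/(n-2)$. Chebyshev's inequality gives the $\ell_2$ lower bound.

For the upper bound, let $k_L=k_0(2n/5)^L$ with $k_0=\lceil\log_2(4/\eps)\rceil$. Starting from $p_0=x_1$, we construct polynomials $p_L\ge f_L$ with
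\[
\deg p_L\le k_L,\qquad\|p_L\|_\coef\le8^{k_L},\qquad\E[p_L-f_L]\le\sum_{l<L}2^{-k_l}.
\]
Substituting copies of $g$ into $p_L$ gives an upper bound on $f_{L+1}$ with the same expected gap. Expand each copy of $g$ as a sum of two exponentials. The result is a non-negative combination, of total weight at most $(8\sqrt2)^{k_L}\le12^{k_L}$, of functions $\operatorname{Re}(\lambda F)$. Here $|\lambda|=1$, and $F$ is as in \cref{lem:half} with $M=nk_L$ and all $\theta_j\in\{0,\pm\pi/4\}$.

Apply that lemma with $\xi=1/20$, and replace each $\operatorname{Re}(\lambda F)$ by its upper bound $\operatorname{Re}(\lambda Q)+G$. This defines $p_{L+1}$. Its degree is at most $(1-2^{-1/2}+\frac1{10})M\le k_{L+1}$. If $n$ is a large enough constant, the gap grows by at most $12^{k_L}\cdot5Me^{-M/400}\le2^{-k_L}$, and the coefficient norm is at most $12^{k_L}\cdot4M2^M\le8^{k_{L+1}}$. This completes the induction.

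Since $f_L$ is odd, it is sandwiched between $-p_L(-x)$ and $p_L(x)$. The expected gap is at most $4\cdot2^{-k_0}\le\eps$.
\end{proof}

\begin{thebibliography}{KKMS08}\small
\bibitem[AK08]{AK08} B.~Awerbuch and R.~Kleinberg. Online linear optimization and adaptive routing. \emph{J. Comput. Syst. Sci.}, 2008.
\bibitem[BEK02]{BEK02} N.~Bshouty, N.~Eiron, and E.~Kushilevitz. PAC learning with nasty noise. \emph{Theor. Comput. Sci.}, 2002.
\bibitem[Bla26]{Bla26} G.~Blanc. Robust learning with optimal error. arXiv:2604.02555, 2026.
\bibitem[CDF+99]{CDF99} N.~Cesa-Bianchi, E.~Dichterman, P.~Fischer, E.~Shamir, and H.~U. Simon. Sample-efficient strategies for learning in the presence of noise. \emph{J. ACM}, 1999.
\bibitem[DFT+15]{DFT15} D.~Dachman-Soled, V.~Feldman, L.-Y. Tan, A.~Wan, and K.~Wimmer. Approximate resilience, monotonicity, and the complexity of agnostic learning. \emph{SODA}, 2015.
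\bibitem[DKPZ21]{DKPZ21} I.~Diakonikolas, D.~Kane, T.~Pittas, and N.~Zarifis. The optimality of polynomial regression for agnostic learning under Gaussian marginals in the SQ model. \emph{COLT}, 2021.
\bibitem[EI20]{EI20} A.~Eskenazis and P.~Ivanisvili. Polynomial inequalities on the Hamming cube. \emph{Probab. Theory Relat. Fields}, 2020.
\bibitem[EIS22]{EIS22} A.~Eskenazis, P.~Ivanisvili, and L.~Streck. Low-degree learning and the metric entropy of polynomials. arXiv:2203.09659, 2022.
\bibitem[FHKL16]{FHKL16} Y.~Filmus, H.~Hatami, N.~Keller, and N.~Lifshitz. On the sum of the $L_1$ influences of bounded functions. \emph{Israel J. Math.}, 2016.
\bibitem[GRSW22]{GRSW22} P.~Gopalan, O.~Reingold, V.~Sharan, and U.~Wieder. Multicalibrated partitions for importance weights. \emph{ALT}, 2022.
\bibitem[HKRR18]{HKRR18} \'U.~H\'ebert-Johnson, M.~Kim, O.~Reingold, and G.~Rothblum. Multicalibration: Calibration for the (computationally-identifiable) masses. \emph{ICML}, 2018.
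\bibitem[KKMS08]{KKMS08} A.~Kalai, A.~Klivans, Y.~Mansour, and R.~Servedio. Agnostically learning halfspaces. \emph{SIAM J. Comput.}, 2008.
\bibitem[KL93]{KL93} M.~Kearns and M.~Li. Learning in the presence of malicious errors. \emph{SIAM J. Comput.}, 1993.
\bibitem[KSTV25]{KSTV25} A.~Klivans, K.~Stavropoulos, K.~Tian, and A.~Vasilyan. The power of iterative filtering for supervised learning with (heavy) contamination. \emph{NeurIPS}, 2025. arXiv:2505.20177.
\bibitem[KSTV26]{KSTV26} A.~Klivans, K.~Stavropoulos, S.~Tikhonov, and A.~Vasilyan. Efficient robust learning at the information-theoretic limit. arXiv:2609.17655, 2026.
\bibitem[KSV25]{KSV25} A.~Klivans, K.~Stavropoulos, and A.~Vasilyan. Learning constant-depth circuits in malicious noise models. \emph{COLT}, 2025. arXiv:2411.03570.
\bibitem[LMN93]{LMN93} N.~Linial, Y.~Mansour, and N.~Nisan. Constant depth circuits, Fourier transform, and learnability. \emph{J. ACM}, 1993.
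\bibitem[LMZ26]{LMZ26} J.~H. Lee, A.~Mehrotra, and M.~Zampetakis. A note on non-negative $L_1$-approximating polynomials. arXiv:2605.08072, 2026.
\bibitem[O'D14]{OD14} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
\bibitem[Tal17]{Tal17} A.~Tal. Tight bounds on the Fourier spectrum of $\AC$. \emph{CCC}, 2017.
\bibitem[TTV09]{TTV09} L.~Trevisan, M.~Tulsiani, and S.~Vadhan. Regularity, boosting, and efficiently simulating every high-entropy distribution. \emph{CCC}, 2009.
\bibitem[Val85]{Val85} L.~Valiant. Learning disjunctions of conjunctions. \emph{IJCAI}, 1985.
\end{thebibliography}

\end{document}
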